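\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{The structure theorem for excluded topological minors\\
from Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohe and Marx proved that every graph with no subdivision of $K_r$ has a
tree-decomposition of bounded adhesion in which each torso has few vertices
of large degree or has no large complete minor. Erde and Wei{\ss}auer derived
this, with better bounds, from results on lean tree-decompositions,
$k$-blocks and rooted minors. We prove their theorem, in a slightly stronger
form, by a direct induction on the number of vertices. The proof uses only
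Menger's theorem and two elementary facts about tree-decompositions.
\end{abstract}

\section{Introduction}

Grohe and Marx~\cite{GM} proved the structure theorem for graphs with an
excluded topological minor. Its standard quantitative form (see, for example,
\cite{HNST,Sie}) is due to Erde and Wei{\ss}auer.

\begin{theorem}[{\cite[Theorem 4]{EW}}]\label{thm:EW}
Let $r$ be a positive integer and let $G$ be a graph containing no
subdivision of $K_r$. Then $G$ has a tree-decomposition of adhesion less than
$r^2$ in which every torso has fewer than $r^2$ vertices of degree at least
$2r^4$ or has no $K_{2r^2}$-minor.
\end{theorem}

We give a simpler proof. For $r=1$ the graph is empty, and for $r\ge2$ the
following statement implies Theorem~\ref{thm:EW}.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $k=r(r-1)$, and let $G$ be a graph containing no subdivision
of $K_r$. Then $G$ has a tree-decomposition of adhesion less than $k$ in
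which every torso has fewer than $r$ vertices of degree at least $k^2$ or has
no $K_{2k}$-minor.
\end{theorem}

\paragraph{Previous proofs.}
The proof in~\cite{GM} combines three local decomposition lemmas and uses
tangles. It has larger bounds, but it also gives a fixed-parameter algorithm,
which we do not attempt. Dvo\v{r}\'ak~\cite{Dvo} and Liu and Thomas~\cite{LT}
obtained refinements using the graph minor structure theory.

The simplest previous proof we know is that of~\cite{EW}. It starts from a
\emph{$k$-atomic} tree-decomposition, one whose bag sizes are
lexicographically optimal subject to adhesion less than $k$. It imports three
results:
\begin{itemize}
\item $k$-atomic decompositions are $k$-lean \cite{Tho,BD,CDHH};
\item in such a decomposition, a bag containing no $k$-block has few vertices
of large degree in its torso \cite{Wei};
\item the lemma of Robertson and Seymour on rooted complete minors
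\cite{RS13}.
\end{itemize}
It then shows that the decomposition efficiently distinguishes $k$-blocks
from large complete minors, selects a minimal set of tree edges that still
does so, two-colours the tree, and contracts the subtrees of one colour.

\paragraph{What is new.}
Our decomposition is built as follows. If $G$ has no $K_{2k}$-minor, use one
bag. Otherwise fix such a minor. Take as a bag a smallest set $X$ that meets
all its branch sets and is such that every component $C$ of $G-X$ has fewer
than $k$ neighbours. For each $C$, make $N(C)$ a clique and recurse on
$C\cup N(C)$.

Adding a clique may create a subdivision of $K_r$, so Theorem~\ref{thm:main}
itself cannot serve as the induction hypothesis. However, the minimality of
$X$ makes each of the smaller graphs a \emph{minor} of $G$. We therefore
prove a statement about all graphs, Proposition~\ref{prop:dec}, whose
conclusion passes from these minors back to $G$. Degrees and subdivisions
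appear only after the decomposition has been built.

This induction and Proposition~\ref{prop:dec} are the contribution of this
paper; the slightly better bounds are a by-product. The first two imported
results above are no longer needed, and neither are blocks, the
distinguishing of blocks from minors, or the colouring and contraction of the
tree. We do use the third, and include its short proof
(Lemma~\ref{lem:root}).

\paragraph{Borrowed ideas.}
Free sets, and the transfer of connectivity from a minor to its host graph,
come from~\cite{RS10}. Lemma~\ref{lem:root} and its proof by contraction come
from~\cite{RS13}. The exchange in Lemma~\ref{lem:bag} adapts the argument for
lean decompositions \cite{Tho,BD} to a single vertex set. Both \cite{GM} and
\cite{EW} use rooted minors to realise torsos as minors. In
Section~\ref{sec:final}, the degree count is related to one in~\cite{Wei},
and the copying of branch vertices is taken from \cite[Lemma~8]{EW}, which
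follows \cite[Lemma~6.11]{GM}.

\paragraph{Notation.}
Graphs are finite and simple. A vertex set is \emph{connected} if it induces
a non-empty connected graph, and we treat components as vertex sets. The
\emph{neighbours} of a set $D$ are the vertices outside $D$ adjacent to a
vertex of $D$. They form the set $N(D)$, and $N[D]=D\cup N(D)$. A
\emph{$Z$--$Q$ path} meets $Z$ exactly in its first vertex and $Q$ exactly in
its last; it may be a single vertex. Menger's theorem says that either there
are $p$ disjoint $Z$--$Q$ paths, or some set of fewer than $p$ vertices meets
all $Z$--$Q$ paths.

In a tree-decomposition $(T,(V_t)_{t\in T})$ of $G$, the sets $V_t$ are the
\emph{bags}, and the \emph{adhesion sets at $t$} are the sets $V_s\cap V_t$
with $st\in E(T)$. The \emph{adhesion} is the largest size of an adhesion
set, or $0$ if there is none. The \emph{torso} at $t$ is obtained from
$G[V_t]$ by making each adhesion set at $t$ a clique. We use two standard
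facts: every clique lies in a bag, and the neighbours of a component of
$G-V_t$ all lie in one adhesion set at $t$.

A \emph{$K_n$-model} is a family of $n$ disjoint connected sets, its
\emph{branch sets}, with an edge between every two of them. A
\emph{clique model rooted at $Z$} is a $K_{|Z|}$-model in which every branch
set contains exactly one vertex of $Z$.

\section{Free sets}

Fix an integer $k\ge1$. In this section $G$ is a graph with a given
$K_{2k}$-model, and ``branch set'' refers to this model unless we say
otherwise.
\begin{itemize}
\item A vertex set is \emph{big} if it is connected and contains a branch
set.
\item A vertex set $Z$ is \emph{free} if $|Z|\le k$ and every big set
disjoint from $Z$ has at least $|Z|$ neighbours.
\end{itemize}
Any two big sets intersect or are joined by an edge. Hence
\begin{equation}\label{eq:touch}
\text{if $D$ and $E$ are big, then $E\sub D$ or $E$ meets $N(D)$.}
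\end{equation}
In particular, $N[D]$ meets every branch set when $D$ is big. If $|Z|\le k$,
then some branch set misses $Z$, so $G-Z$ has a big component.
By~\eqref{eq:touch}, this component contains every big set disjoint from $Z$.
We denote it by $B(Z)$.

We use Menger's theorem in the following form.

\begin{lemma}\label{lem:menger}
Let $Z,Q\sub V(G)$. If every big set disjoint from $Z$ has at least $p$
neighbours, and $Q$ meets at least $p$ branch sets, then there are $p$
disjoint $Z$--$Q$ paths.
\end{lemma}

\begin{proof}
Otherwise some set $S$ with $|S|<p$ meets all $Z$--$Q$ paths. Some branch set
meets $Q$ and misses $S$. The component of $G-S$ containing it is big, is
disjoint from $Z$, and has fewer than $p$ neighbours, a contradiction.
\end{proof}

\begin{lemma}[Robertson and Seymour]\label{lem:root}
If $Z$ is free, then $G[Z\cup B(Z)]$ contains a clique model rooted at $Z$.
\end{lemma}

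\begin{proof}
Let $p=|Z|$ and $B=B(Z)$. We use induction on $|B|$, over all graphs and
models. Note that if $Q\sub Z\cup B$, then every $Z$--$Q$ path lies in
$Z\cup B$.

At least $2k-p\ge p$ branch sets miss $Z$ and so lie in $B$. If all branch
sets in $B$ are single vertices, they form a clique $Q$, and the $p$ disjoint
$Z$--$Q$ paths given by Lemma~\ref{lem:menger} form the required model.
Otherwise, contract an edge $uv$ inside a branch set in $B$ to a vertex $w$.
This gives a graph $G'$ with a $K_{2k}$-model. If $Z$ is free in $G'$, apply
induction and undo the contraction.

So suppose that $G'$ has a big set $D$, disjoint from $Z$, with fewer than
$p$ neighbours. Undoing the contraction turns $D$ into a big set of $G$. The
number of its neighbours rises by one if $w\in N_{G'}(D)$, and is unchanged
otherwise. As $Z$ is free in $G$, the former holds, and in $G$ the set $D$
has exactly $p$ neighbours and contains neither $u$ nor $v$. Thus
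$B(N(D))=D\subsetneq B$.

Every big set disjoint from $N(D)$ lies in $D$, so it misses $Z$ and has at
least $p$ neighbours. Hence $N(D)$ is free, and by induction $G[N[D]]$
contains a clique model rooted at $N(D)$. Lemma~\ref{lem:menger} gives $p$
disjoint $Z$--$N[D]$ paths. They end in the $p$ vertices of $N(D)$, and
extending the rooted model along them gives a clique model rooted at $Z$.
\end{proof}

The next lemma supplies one bag of the decomposition.

\begin{lemma}\label{lem:bag}
Let $X\sub V(G)$ be a set of minimum size such that
\begin{equation}\label{eq:X}
\text{$X$ meets every branch set, and $|N(C)|<k$ for every component $C$ of
$G-X$.}
\end{equation}
Then every subset of $X$ of size at most $k$ is free.
\end{lemma}

Such a set $X$ exists because $V(G)$ satisfies~\eqref{eq:X}.

\begin{proof}
Suppose that $Z\sub X$ has size at most $k$ and is not free. Choose a big set
$D$ disjoint from $Z$ with $p=|N(D)|$ minimum, so that $p<|Z|\le k$. Let
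\[
X'=(X\cap D)\cup N(D).
\]
Then $|X'|\le|X|-|Z|+p<|X|$. We obtain a contradiction by showing that $X'$
satisfies~\eqref{eq:X}. By~\eqref{eq:touch}, every branch set lies in $D$ or
meets $N(D)$, and in both cases it meets $X'$.

Lemma~\ref{lem:menger} gives $p$ disjoint $Z$--$N[D]$ paths. They avoid $D$,
and one ends in each vertex of $N(D)$. Adding the vertices of $X\cap D$ as
one-vertex paths, we obtain disjoint paths $P_y$ ($y\in X'$) such that $P_y$
joins $y$ to a vertex of $X$.

Let $C'$ be a component of $G-X'$. It misses $N(D)$, so it is either disjoint
from $N[D]$ or contained in $D$. In the first case
$N(C')\sub X'\sm D=N(D)$, so $|N(C')|<k$. In the second case $C'$ misses $X$,
so it lies in a component $C$ of $G-X$. For each $y\in N(C')$, the path $P_y$
starts in $N[C]$ and ends outside $C$, so it meets $N(C)$. As these paths are
disjoint, $|N(C')|\le|N(C)|<k$.
\end{proof}

\section{A decomposition of every graph}

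\begin{proposition}\label{prop:dec}
Let $k\ge1$. Every graph $G$ has a tree-decomposition of adhesion less than
$k$ in which every node $t$ satisfies at least one of the following.
\begin{itemize}
\item[\rm(a)] The torso at $t$ has no $K_{2k}$-minor.
\item[\rm(b)] For some $K_{2k}$-model in $G$, every subset of $V_t$ of size
at most $k$ is free. Moreover, the ends of every edge of the torso at $t$ are
joined by a path in $G$ with no inner vertex in~$V_t$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$. If $G$ has no $K_{2k}$-minor, take a single
bag. Otherwise fix a $K_{2k}$-model and choose $X$ as in
Lemma~\ref{lem:bag}.

For each component $C$ of $G-X$, let $H_C$ be obtained from $G[N[C]]$ by
making $N(C)$ a clique. Since $|N(C)|<2k\le|X|$, this graph is smaller than
$G$. Take a tree-decomposition of $H_C$ given by induction, and choose a node
whose bag contains the clique $N(C)$. Join all the chosen nodes to one new
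node with bag $X$. This is a tree-decomposition of $G$. Its new adhesion sets
are the sets $N(C)$, so its adhesion is less than $k$. The new node
satisfies~(b), by Lemma~\ref{lem:bag} and because any two vertices of $N(C)$
are joined by a path through $C$.

Now let $t$ be a node of the decomposition of some $H=H_C$. As $N(C)$ is
already a clique in $H$, the new torso at $t$ is a subgraph of the old one.
So (a) is preserved. It remains to show that if $t$ satisfies (b) in $H$,
then it satisfies (b) in $G$.

The set $N(C)$ is free by Lemma~\ref{lem:bag}. The component $C$ of $G-N(C)$
is not big, because $X$ meets every branch set. So Lemma~\ref{lem:root} gives
a clique model $(W_v)_{v\in N(C)}$ in $G-C$ with $v\in W_v$. Put $W_v=\{v\}$
for $v\in C$. These sets exhibit $H$ as a minor of $G$: they are disjoint and
connected, and $G$ has an edge between $W_u$ and $W_v$ whenever $uv\in E(H)$.
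For $U\sub V(H)$ write $W(U)=\bigcup_{v\in U}W_v$. Then $W(U)\cap V(H)=U$,
and $W(U)$ is connected in $G$ if $U$ is connected in $H$.

Thus a path $P$ in $H$ with no inner vertex in $V_t$ yields such a path in
$G$, with the same ends, inside $W(V(P))$. Also, $W$ maps the $K_{2k}$-model
in $H$ given by (b) to a $K_{2k}$-model in $G$. We check that, for these two
models, a set $Z$ that is free in $H$ is free in $G$.

Let $D$ be big in $G$ and disjoint from $Z$. Some branch set $U$ in $H$ has
$W(U)\sub D$, so we can choose a maximal big set $E$ in $H$ with
$W(E)\sub D$. Then $E\sub D$ misses $Z$, and so $|N_H(E)|\ge|Z|$. For each
$v\in N_H(E)$, the connected set $W_v$ meets $N_G[D]$, and by the maximality
of $E$ it is not contained in $D$. So it meets $N_G(D)$. Hence
$|N_G(D)|\ge|N_H(E)|\ge|Z|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

Apply Proposition~\ref{prop:dec} with $k=r(r-1)$. Nodes satisfying (a) are as
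required. Let $X$ be the bag of a node satisfying (b), and fix the model
given there. Suppose that some set $R\sub X$ consists of $r$ vertices of
degree at least $k^2$ in the torso. We shall find a subdivision of $K_r$ in
$G$. First we show that
\begin{equation}\label{eq:R}
\text{if $D$ is big and $|N(D)|<k$, then $R\sub N[D]$.}
\end{equation}
Let $u\in X\sm N[D]$; we count its neighbours in the torso. At most $k-1$ of
them lie outside $D$, since $k$ vertices of $X\sm D$ would form a set that is
not free. A neighbour $y\in D$ is joined to $u$ by a path in $G$ with no
inner vertex in $X$, and this path has an inner vertex in $N(D)$. So
$y\in N(C)$ for some component $C$ of $G-X$ that meets $N(D)$. There are at
most $k-1$ such components, and each has at most $k-1$ neighbours, as the
adhesion is less than $k$. Thus $u$ has degree at most $(k-1)+(k-1)^2<k^2$ in
the torso. So $u\notin R$, which proves~\eqref{eq:R}.

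Form $G'$ from $G$ by adding, for each $u\in R$, exactly $r-2$ new vertices,
each adjacent to the neighbours of $u$ in $V(G)\sm R$. Label $u$ and these
new vertices as $z_{uv}$, $v\in R\sm\{u\}$. Let $Z$ be the set of all
$r(r-1)=k$ labelled vertices. Our model is also a model in $G'$, and we claim
that $Z$ is free in $G'$. Indeed, a big set $D$ of $G'$ disjoint from $Z$ is
a big set of $G$ disjoint from $R$. By~\eqref{eq:R}, either $|N_G(D)|\ge k$,
or $R\sub N_G(D)$ and hence $Z\sub N_{G'}(D)$. In both cases
$|N_{G'}(D)|\ge k$.

By Lemma~\ref{lem:root}, $G'$ has a clique model rooted at $Z$. For each pair
$\{u,v\}$ of distinct vertices of $R$, take a path from $z_{uv}$ to $z_{vu}$
in the union of their two branch sets in this rooted model. These paths are
disjoint, and their inner vertices lie in $V(G)\sm R$. Replacing each end
$z_{uv}$ by $u$ gives a subdivision of $K_r$ in $G$, a contradiction. \qed

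\end{document}
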